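\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\sP}{\mathscr P}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\dd}{\mathrm d}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Dir}{Dir}

\title[Aldous' phenomenon by convexity]{Aldous' spectral gap phenomenon in
stochastic exchange models: a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caputo, Quattropani and Sau that the
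Kipnis--Marchioro--Presutti (KMP) model on any weighted hypergraph has a gap
eigenfunction of degree at most two. The dynamics preserves convex functions.
This forces an eigenfunction that relaxes more slowly than every quadratic
polynomial to be both convex and concave, hence affine, which is absurd. No dual
process is involved.

The same idea gives the two-particle gap identity for labeled particles, and the
degree-two reduction for general stochastic exchange models, which may be
nonreversible and have infinite jump rate.
\end{abstract}

\maketitle

\section{Introduction, models and main results}

In a stochastic exchange model, the sites of a network carry nonnegative
energies, which are shared out again at random times. The prototype is the KMP
model \cite{KMP}, and the energies in Kac's walk on the sphere are another
instance. Since the updates are linear, the generator acts on the polynomials of
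degree at most $k$, and this action is that of a system of $k$ particles. One may
therefore ask how many particles are needed to see the spectral gap.

For the interchange process on a weighted graph, one particle is enough. This was
conjectured by Aldous and proved in \cite{CLR}. For KMP the answer depends on the
geometry: with uniform redistribution, the gap eigenfunction is linear on the
segment \cite{CLL} and quadratic on the complete graph \cite{CCL,Cap}. Kim,
Quattropani and Sau \cite{KQS} showed that, on any graph, the gap is comparable
to the one-particle gap. Alon and Puder \cite[Conjecture 1.15]{AP} conjectured
that two particles determine it exactly on every weighted hypergraph. Caputo,
Quattropani and Sau \cite{CQS} proved this conjecture, and did so for arbitrary
Dirichlet parameters.

This note gives a new proof of their theorem. It occupies Section~\ref{sec:KMP}
and needs only the definitions of Section~\ref{sec:setting}. The three theorems
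stated below are all due to \cite{CQS}, and only the proofs are new.

\subsection{KMP models: Aldous' spectral gap phenomenon}

\subsubsection{Setting and first main result}\label{sec:setting}
Let $n\ge2$, and let $\Omega$ be the simplex of probability vectors on
$[n]=\{1,\dots,n\}$, written as rows. Fix site weights $\alpha_x>0$, $x\in[n]$,
and rates $w_B\ge0$ indexed by the nonempty blocks $B\subseteq[n]$. At rate
$w_B$, the $(\alpha,w)$-KMP model draws a Dirichlet vector
$U\sim\Dir((\alpha_x)_{x\in B})$ and jumps from $\eta$ to $\eta K_B^U$, where
$K_B^U$ is the stochastic matrix defined by
\[
  (\eta K_B^U)_x=U_x\sum_{y\in B}\eta_y\quad(x\in B),
  \qquad
  (\eta K_B^U)_x=\eta_x\quad(x\notin B).
\]
Its generator is
\begin{equation}\label{eq:gen}
  \cL=\sum_B w_B(\mu_B-I),
  \qquad
  \mu_Bf(\eta)=\E\big[f(\eta K_B^U)\big].
\end{equation}
Under $\mu=\Dir(\alpha)$, the proportions of energy inside $B$ have the law of
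$U$ and are independent of $(\eta_x)_{x\notin B}$. Thus $\mu_B$ is the
conditional expectation given $(\eta_x)_{x\notin B}$, an orthogonal projection in
$L^2(\mu)$. The spectral gap is
\begin{equation}\label{eq:gap}
  \gap(\cL)=\inf\left\{
  \frac{\langle f,-\cL f\rangle_\mu}{\langle f,f\rangle_\mu}:
  0\ne f\in L^2(\mu),\ \mu(f)=0\right\}.
\end{equation}
Write $\sP_k$ for the space of real polynomial functions on $\Omega$ of degree at
most $k$, and $\gap(\cL|_{\sP_k})$ for the infimum in \eqref{eq:gap} taken over
$f\in\sP_k$.

\begin{theorem}[KMP; {\cite[Theorem 1.1]{CQS}}]\label{th:KMP}
Whatever the weights $\alpha$ and $w$,
\[
  \gap(\cL)=\gap(\cL|_{\sP_2}).
\]
\end{theorem}

\subsubsection{Particle systems and second main result}
Place $k$ labeled particles on $[n]$. When the block $B$ rings, draw $U$ as
above, and let the particles in $B$ choose new sites independently according to
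$U$. This Markov chain on $[n]^k$ has generator
\[
  L_k=\sum_Bw_B\big(\E\big[(K_B^U)^{\otimes k}\big]-I\big).
\]
It is reversible for the law
$(x_1,\dots,x_k)\mapsto\mu(\eta_{x_1}\cdots\eta_{x_k})$, and $\gap(L_k)$ denotes
the second smallest eigenvalue of $-L_k$. The restriction $L_k^\sym$ of $L_k$ to
symmetric functions describes unlabeled particles.

\begin{theorem}[Discrete KMP; {\cite[Theorem 1.2]{CQS}}]\label{th:disc}
Whatever the weights $\alpha$ and $w$,
\[
  \gap(L_k)=\gap(L_k^\sym)=\gap(L_2^\sym),\qquad k\ge2.
\]
\end{theorem}

For $k=1$ the operators $L_k$ and $L_k^\sym$ coincide. The second equality, with
$\alpha\equiv1$, is the conjecture of Alon and Puder.

\subsection{Related models and extensions}
Let $\Upsilon$ be a Borel measure, possibly infinite, on the row-stochastic
$n\times n$ matrices, such that
\begin{equation}\label{eq:int}
  \int d(M)\,\Upsilon(\dd M)<\infty,
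  \qquad\text{where}\quad d(M)=\sum_{x\ne y}M_{xy}.
\end{equation}
The associated stochastic exchange model and its particle systems have generators
\[
  \cL^\Upsilon f(\eta)=\int\big(f(\eta M)-f(\eta)\big)\,\Upsilon(\dd M),
  \qquad
  L_k^\Upsilon=\int\big(M^{\otimes k}-I\big)\,\Upsilon(\dd M).
\]
The KMP model is the case $\Upsilon=\sum_Bw_B\,\mathrm{Law}(K_B^U)$. Averaging
processes, the immediate exchange model and the harmonic process are further
examples; see \cite{CQS}.

These generators may have nonreal eigenvalues. Suppose that $A$ acts on a
finite-dimensional space $V$ of functions, with $1\in V$ and $A1=0$. We then let
$\gap(A|_V)$ be the least real part of an eigenvalue of $-A$ on the quotient
$V/\R$ of $V$ by the constants. For KMP this agrees with the previous
definitions. Finally, set
$\gap(\cL^\Upsilon)=\inf_{k\ge1}\gap(\cL^\Upsilon|_{\sP_k})$.

\begin{theorem}[Stochastic exchange models; {\cite[Theorem 1.12]{CQS}}]
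\label{th:SEM}
Under \eqref{eq:int},
\[
  \gap(\cL^\Upsilon)=\gap(\cL^\Upsilon|_{\sP_2}),
\]
and the invariant probability measure is unique if and only if this number is
positive.
\end{theorem}

Our proof also covers labeled particles in this generality, an extension that
\cite{CQS} states without the details. The other results of that paper, such as
the criterion for the gap to be of degree one, are not treated here.

\subsection{Convexity, proof strategy, and further remarks}

\subsubsection{Earlier approach}
The proof in \cite{CQS} builds on \cite{KQS}. Two intertwinings carry the
eigenvalue problem first to the particle system and then to a dual process, the
hidden model of \cite{DFG}. Operators that add and remove particles isolate the
part of the spectrum that is new in each degree, and this part is identified with
the translation-invariant polynomials of the hidden model. In degree at least
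two, such polynomials are dominated pointwise by a multiple of a spatial
variance, and so they decay at least as fast as it does.

From these two papers we keep the plan of dominating an eigenfunction by a
quadratic function and letting time tend to infinity. As explained in \cite{KQS},
that plan descends from the coupling method of Chen and Wang \cite{CW}. Quadratic
quantities were also used for these dynamics by Hauray \cite{Hau}, on the
complete graph, and in the mixing time bounds of \cite{Tale}.

\subsubsection{Domination in the sense of convexity}
What we change is the meaning of domination. Say that $q$ dominates $f$ if $q+f$
and $q-f$ are both convex. This relation is preserved by the original dynamics,
and \emph{every} polynomial is dominated by a multiple of $\sum_x\eta_x^2$. There
is thus no need to pass to a dual process, or to separate the degrees. The number
two appears because the zero function dominates exactly the affine functions.

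The ingredients are classical. It is well known that averaging over random affine
maps preserves convexity; see, e.g., \cite[Section 5]{War}, and \cite{ET} for
jump processes. Test functions with bounded Hessian are those of Zolotarev's
metric $\zeta_2$ \cite{Zol}, and comparison with an interior point of an
invariant cone is a standard device in Perron--Frobenius theory. We have not
found this combination applied to the present problem.

\subsection*{Organization of the paper}
Section~\ref{sec:KMP} contains the complete proof of Theorem~\ref{th:KMP}.
Section~\ref{sec:SEM} repeats the argument for several copies of a general
exchange model, and obtains Theorems~\ref{th:disc} and~\ref{th:SEM} together.

\section{Aldous' phenomenon in KMP}\label{sec:KMP}

\begin{proof}[Proof of Theorem \ref{th:KMP}]
The case $w\equiv0$ is trivial, so we may rescale time and assume $\sum_Bw_B=1$.
The operator
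\[
  P=I+\cL=\sum_Bw_B\,\mu_B
\]
is an average of orthogonal projections, hence bounded, self-adjoint and positive
semidefinite. By \eqref{eq:gen}, $Pf$ is an average of compositions of $f$ with
linear maps that send $\Omega$ into itself. Therefore $P$ preserves each $\sP_k$,
and it maps convex polynomials to convex polynomials.

Let $\rho_k\ge0$ be the largest eigenvalue of $P$ on the mean-zero functions in
$\sP_k$, so that $\gap(\cL|_{\sP_k})=1-\rho_k$. Since polynomials are dense in
$L^2(\mu)$, it suffices to show that $\rho_k\le\rho_2$ for all $k$. Suppose that
$\rho_k>\rho_2$, and take $0\ne f\in\sP_k$ with $\mu(f)=0$ and $Pf=\rho_kf$. Set
\[
  q(\eta)=\sum_x\eta_x^2-c,
  \qquad\text{with $c$ chosen so that }\mu(q)=0.
\]
The Hessian of $q$ is $2I$, and that of $f$ is bounded on $\Omega$. After
multiplying $f$ by a small positive constant, we may thus assume that $q+f$ and
$q-f$ are convex on $\Omega$. Then so are the functions
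\[
  \rho_k^{-m}P^m(q\pm f)=\rho_k^{-m}P^mq\pm f,\qquad m\ge1.
\]
Being a mean-zero element of $\sP_2$, the function $q$ is a finite sum of
eigenfunctions of $P$ with eigenvalues in $[0,\rho_2]$. Hence
$\rho_k^{-m}P^mq\to0$ pointwise, and in the limit both $f$ and $-f$ are convex.
So $f$ is affine. In particular $f\in\sP_2$, which contradicts $\rho_k>\rho_2$.
\end{proof}

\section{Stochastic exchange models}\label{sec:SEM}

Fix $\Upsilon$ satisfying \eqref{eq:int}, and drop it from the notation $\cL$,
$L_k$. Reversibility is no longer available, and it is not used below.

\subsection{Construction and first properties}
Let $k\ge1$, and apply the same updates to $k$ energy configurations. For
$\bfeta=(\eta^1,\dots,\eta^k)\in\Omega^k$, write
$\bfeta M=(\eta^1M,\dots,\eta^kM)$. For a polynomial $F$ on $\Omega^k$, set
\[
  \cA F(\bfeta)=\int\big(F(\bfeta M)-F(\bfeta)\big)\,\Upsilon(\dd M).
\]
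On functions of a single $\eta^i$, the operator $\cA$ acts as $\cL$.

\begin{lemma}\label{lem:convex}
The operator $\cA$ is well defined on polynomials and does not raise the degree.
For $t\ge0$, the operator $e^{t\cA}$ maps convex polynomials to convex ones, and
nonnegative polynomials to nonnegative ones.
\end{lemma}

\begin{proof}
We work in the finite-dimensional space of polynomials on $\Omega^k$ of degree at
most $j$. If $F$ belongs to it, so does $\bfeta\mapsto F(\bfeta M)-F(\bfeta)$.
This function has uniform norm at most $C_F\,d(M)$, because $F$ is Lipschitz and
$|\eta M-\eta|_1\le2d(M)$. By \eqref{eq:int}, the integral defining $\cA F$
converges in that space.

If $\Upsilon$ has finite mass $b$, then $e^{t\cA}=e^{-bt}\sum_{m\ge0}t^mT^m/m!$,
where $TF(\bfeta)=\int F(\bfeta M)\,\Upsilon(\dd M)$. The operator $T$ preserves
convexity and nonnegativity, hence so does $e^{t\cA}$. In general, restrict
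$\Upsilon$ to the set $\{d(M)>\varepsilon\}$, which has finite mass. As
$\varepsilon\to0$, the corresponding operators converge to $\cA$ by dominated
convergence. Their exponentials then converge to $e^{t\cA}$, and both properties
pass to the limit.
\end{proof}

For $k=1$, the lemma shows that $e^{t\cL}$ is positive on polynomials. As it
fixes constants, it is a contraction in the uniform norm, and it extends by
density to a Feller semigroup on $\Omega$. This semigroup defines the exchange
model.

\subsection{Particle systems and polynomials}
We recall the usual dictionary between the two. The off-diagonal entries of
$M^{\otimes k}$ are at most $d(M)$, so $L_k$ is the generator of a finite Markov
chain. To $\psi:[n]^k\to\R$ associate
\[
  \widehat\psi(\bfeta)
  =\sum_{x_1,\dots,x_k}\psi(x_1,\dots,x_k)\,\eta^1_{x_1}\cdots\eta^k_{x_k}.
\]
Evaluating at the vertices of $\Omega^k$ recovers $\psi$, so this map is an
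isomorphism onto a space $V$ of polynomials. It sends constants to constants.
Since $\widehat\psi(\bfeta M)=\widehat{M^{\otimes k}\psi}(\bfeta)$, we have
$\cA\widehat\psi=\widehat{L_k\psi}$, and therefore
\begin{equation}\label{eq:labeled}
  \gap(L_k)=\gap(\cA|_V).
\end{equation}

Next, $\psi\mapsto\widehat\psi(\eta,\dots,\eta)$ is an isomorphism from the
symmetric functions onto $\sP_k$. It is onto because multiplying by powers of
$\sum_x\eta_x=1$ makes any polynomial homogeneous. It is injective because a
homogeneous polynomial that vanishes on $\Omega$ is zero. It carries $L_k^\sym$
to $\cL|_{\sP_k}$. As restricting to an invariant subspace cannot lower the gap,
we obtain
\begin{equation}\label{eq:easy}
  \gap(L_k)\le\gap(L_k^\sym)=\gap(\cL|_{\sP_k})\le\gap(\cL|_{\sP_2}),
  \qquad k\ge2.
\end{equation}

\subsection{Proof of Theorems \ref{th:disc} and \ref{th:SEM}}

\begin{proof}[Proof of the gap identities]
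By \eqref{eq:labeled} and \eqref{eq:easy}, it suffices to fix $k\ge2$ and a real
number $\gamma<\gap(\cL|_{\sP_2})$, and to show that every eigenvalue of $-\cA$
on $V/\R$ has real part at least $\gamma$.

Let $W\subseteq V$ be the invariant subspace of affine functions, that is, of
sums $\sum_if_i(\eta^i)$ with $f_i\in\sP_1$. The space $W/\R$ is a direct sum of
$k$ copies of $\sP_1/\R$, on each of which $\cA$ acts as $\cL$. Since
$\sP_1\subseteq\sP_2$, the eigenvalues of $-\cA$ on $W/\R$ satisfy the bound.

It remains to treat $V/W$. For a polynomial $F$ on $\Omega^k$, set
\[
  \|F\|=\sup_{\bfeta,v}\big|\partial_v^2F(\bfeta)\big|,
\]
where $\bfeta\in\Omega^k$, and $v$ ranges over the Euclidean unit vectors
parallel to the affine hull of $\Omega^k$. This seminorm vanishes exactly on the
affine functions, so it is a norm on $V/W$. Let
\[
  q(\eta)=\tfrac12\sum_x\eta_x^2,
  \qquad
  Q(\bfeta)=\sum_{i=1}^kq(\eta^i).
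\]
Since $\partial_v^2Q=1$, both functions $\|F\|\,Q\pm F$ are convex. By
Lemma~\ref{lem:convex}, so are $\|F\|\,e^{t\cA}Q\pm e^{t\cA}F$, whence
\begin{equation}\label{eq:key}
  \|e^{t\cA}F\|\le\|F\|\,\|e^{t\cA}Q\|,\qquad t\ge0.
\end{equation}
Now $e^{t\cA}Q(\bfeta)=\sum_i(e^{t\cL}q)(\eta^i)$. By the choice of $\gamma$, the
class of $e^{t\cL}q$ in the finite-dimensional space $\sP_2/\R$ is
$O(e^{-\gamma t})$. Thus $\|e^{t\cA}Q\|=O(e^{-\gamma t})$, and by \eqref{eq:key}
the operator norm of $e^{t\cA}$ on $V/W$ is $O(e^{-\gamma t})$ too. If $\lambda$
is an eigenvalue of $-\cA$ on $V/W$, this operator norm is at least
$e^{-t\operatorname{Re}\lambda}$. Letting $t\to\infty$ gives
$\operatorname{Re}\lambda\ge\gamma$.
\end{proof}

\begin{proof}[Proof of the uniqueness criterion]
Since $\Omega$ is compact and the semigroup is Feller, the time averages of the
law of the process started at any $\eta$ have a weak limit point $\nu_\eta$, and
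$\nu_\eta$ is invariant.

Suppose that $\gap(\cL)>0$, and let $\nu,\nu'$ be invariant probability measures.
For every polynomial $f$, the function $e^{t\cL}f$ tends to zero modulo
constants. Hence $(\nu-\nu')(f)=(\nu-\nu')(e^{t\cL}f)\to0$, and $\nu=\nu'$.

Suppose instead that $\gap(\cL)=\gap(\cL|_{\sP_2})\le0$. The eigenvalues of
$\cL|_{\sP_2}$ are among those of the finite Markov generator $L_2$, so the
nonzero ones have negative real part. Thus $0$ has algebraic multiplicity at
least two on $\sP_2$. It has no nontrivial Jordan block, because $e^{t\cL}$ is
bounded in $t$. So $\cL f=0$ for some nonconstant $f\in\sP_2$. Then
$\nu_\eta(f)=f(\eta)$ for all $\eta$, and the measures $\nu_\eta$ are not all
equal.
\end{proof}

\begin{remark}[Even degrees]
Take $k=1$ in Lemma~\ref{lem:convex}, and let $\ell\ge2$ be even. The condition
that $\partial_v^\ell f\ge0$ on $\Omega$ for all $v$ with $\sum_xv_x=0$ is stable
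under composition with $\eta\mapsto\eta M$. So it is preserved by $e^{t\cL}$,
exactly as convexity is. Now use the seminorm $\sup|\partial_v^\ell f|$, whose
kernel is $\sP_{\ell-1}$, and a large multiple of $\sum_x\eta_x^\ell$ in place of
$q$. The proof of \eqref{eq:key} shows that, for $j\ge\ell$, the least real part
of an eigenvalue of $-\cL$ on $\sP_j/\sP_{\ell-1}$ is already attained on
$\sP_\ell/\sP_{\ell-1}$. This recovers the ordering of the higher-degree gaps
found in \cite{CQS}.
\end{remark}

\end{document}
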